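\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{\textbf{Integrability of semilinear equations: singularity analysis bounds the dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Painlev\'{e} test is applied to scalar semilinear polynomial equations with constant coefficients and an irreducible dispersion relation. The order, the nonlinearity and the number of variables are arbitrary, and no bilinear form is assumed. It is proved that, if such an equation has a full family of non-characteristic plane solitons and passes the test at their poles, then its dispersion relation is effectively at most three-dimensional. For scale-invariant equations of KdV type no solitons are needed, and the only further possibility is a dispersion hypersurface swept out by subspaces of codimension two.
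\end{abstract}

\section{Introduction}

Equations with exact one-soliton solutions exist in any number of variables. Beyond dimension three, however, they tend either to fail the Painlev\'{e} test or to be lower-dimensional equations in disguise. Sakovich \cite{S21} established this, with the help of computer algebra, for the Kac--Wakimoto equation \cite{KW89}, which is the Hirota equation $P(D)\,\tau\cdot\tau=0$ with
\begin{equation}
P=\xi^6+36\xi\omega+\xi^3(a\eta+b\zeta)+(a-10)\eta^2-2b\eta\zeta-(a+10)\zeta^2 . \label{e1}
\end{equation}
It passes the test only for $(a,b)=(-10,0)$ and $(5,\pm5\sqrt3)$, where it becomes the three-dimensional BKP equation. We prove that this loss of dimension is a general law, which depends neither on the bilinear form nor on the order.

We consider all equations
\begin{equation}
P(\partial)u+N[u]=0 \label{e2}
\end{equation}
for a scalar function $u$ of $X\in\C^n$. Here $P$ is an irreducible polynomial of degree $m$. The nonlinearity $N\ne0$ is a polynomial with constant coefficients in $u$ and its derivatives of order less than $m$, without constant or linear terms. Let $\Gamma=\{k\in\C^n:P(k)=0\}$. The \emph{effective dimension} of $P$ is the least number of linear forms in which $P$ can be written.

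Let $d\ge0$ be the lowest order of a derivative occurring in $N$. A \emph{soliton} with wave vector $\kappa$ is a solution
\begin{equation}
u=U(z)=z+O(z^2),\qquad z=e^{\kappa\cdot X}, \label{e3}
\end{equation}
holomorphic at $z=0$, such that $(z\partial_z)^dU$ is a rational function vanishing at $z=\infty$. We call \eqref{e2} a \emph{soliton equation} if $P$ is not homogeneous and solitons exist for all $\kappa$ in a nonempty open subset of $\Gamma$. The first condition says that a general $\kappa\in\Gamma$ is non-characteristic. The KP equation ($d=0$) and the potential modified KP equation ($d=1$) are examples. So is every Hirota equation with an even, irreducible, non-homogeneous $P$ and $P(0)=0$, when written for $u=\log\tau$: then $d\ge2$ and $U=\log(1+z)$.

Our main result is that \emph{a soliton equation can pass the Painlev\'{e} test only if the effective dimension of $P$ is at most three}.

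The closest earlier results are of two kinds. For bilinear equations, the searches based on the three-soliton condition \cite{H87} and on the Painlev\'{e} test \cite{GRH90} led to equations of dimension at most three. Recently Shi \cite{Shi26} proved this bound for irreducible non-homogeneous Hirota polynomials satisfying the three-soliton condition, and listed the three-dimensional ones. That work rests on the explicit Hirota phase factors, which are determined by $P$, and uses their multiplicativity along resonances. For Hamiltonian wave systems, Zakharov and Schulman \cite{ZS80,ZS88} showed that an extra conservation law forces either the vanishing of resonant interactions or a ``degenerate'' dispersion law, and they studied how rare such laws are (see also \cite{Sp06}). We arrive at conditions of their type from the singularities alone, without assuming multi-soliton solutions, conservation laws or a Hamiltonian structure. We know of no earlier bound on the dimension that follows from the Painlev\'{e} test for unrestricted order and nonlinearity.

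Section~\ref{s2} proves the main result, Theorem~\ref{t1}. Section~\ref{s3} proves a companion result, Theorem~\ref{t2}, for scale-invariant equations which need not have solitons. The scope of both is discussed in Section~\ref{s4}.

\section{Singularity analysis} \label{s2}

We use the test of Weiss, Tabor and Carnevale \cite{WTC83}. Its compatibility conditions cannot be written out for an unspecified equation, so we examine their effect on perturbations of an exact solution, as in the method of Conte, Fordy and Pickering \cite{CFP93}. Below, ``general'' means outside a proper algebraic subset, and ``very general'' means outside countably many such subsets. Very general points exist in every nonempty open set.

\paragraph{The test.}
Let $X=(x,y)$, $y\in\C^{n-1}$, be linear coordinates in which the hyperplanes $x=\mathrm{const}$ are non-characteristic, and write $k=(\xi,\eta)$ accordingly. Consider expansions
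\begin{equation}
u=c\log\phi+\sum_{i\ge0}u_i(y)\phi^{i-p},\qquad \phi=x-x_0+\psi(y), \label{e4}
\end{equation}
where either $p>0$ and $u_0\ne0$, or $p=0$ and $c\ne0$. The constant $c$ may be nonzero only if $u$ itself is absent from \eqref{e2}. A simple zero of $\tau=e^u$ corresponds to $c=1$, $p=0$.

A branch is \emph{generic} if its resonances are $-1$ and $m-1$ distinct nonnegative integers. If its compatibility conditions hold identically, then $\psi$ and the $m-1$ resonant coefficients are free data. Every other coefficient is an analytic function of these data and finitely many of their derivatives. We say that \eqref{e2} \emph{passes the test at a singular point} $x_0$ of a solution $U(x)$ if the expansion of $U$ at $x_0$ belongs to such a compatible generic branch. Nothing is required of other branches.

Let $\ep_1,\dots,\ep_r$ be commuting parameters with $\ep_i^2=0$. For nonempty $I\subset\{1,\dots,r\}$ put $\ep_I=\prod_{i\in I}\ep_i$ and $\eta_I=\sum_{i\in I}\eta_i$, and use the same notation for other sums. The substitution
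\[
u=U(x)+\sum_I\ep_I\,e^{\eta_I\cdot y}w_I(x)
\]
gives a triangular system of ordinary differential equations
\begin{equation}
L(\eta_I)\,w_I=G_I . \label{e5}
\end{equation}
Here $L$ is the linearization of \eqref{e2} at $U$, which has order $m$ and a constant leading coefficient. The term $G_I$ depends on the $w_J$ with $J\subsetneq I$, and $G_{\{i\}}=0$. The test has the following consequence.

\medskip\noindent
(M) \emph{For all $r$ and all $\eta_i$, every solution of \eqref{e5} is meromorphic at $x_0$. The pole order of $w_I$ is bounded independently of the $\eta_i$.}
\medskip

To see this, add to each of the $m$ free data of $U$ a term $\sum_I\alpha_I\ep_Ie^{\eta_I\cdot y}$ with its own constants $\alpha_I$, and expand \eqref{e4} in the $\ep_i$. This gives formal Laurent solutions of \eqref{e5}. The $m$ constants attached to $I$ do not affect $w_J$ unless $J\supset I$. They change $w_I$ by $m$ solutions of the homogeneous equation, whose leading exponents are the resonances minus $p$. These exponents are distinct, so the indicial polynomial has degree $m$, and $x_0$ is a regular singular point. Hence the formal solutions converge \cite{Ince}, and by induction on $|I|$ they exhaust all solutions. The leading exponent of $w_I$ is either an indicial root or $m$ plus the leading exponent of $G_I$, which gives the bound.

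\medskip
In the rest of the derivation, \eqref{e2} is a soliton equation that passes the test at all singular points of its non-characteristic solitons. We may assume that the effective dimension of $P$ is at least three.

\paragraph{Resonant waves.}
If $v\cdot\nabla P$ vanishes on $\Gamma$, it vanishes identically, because its degree is less than $m$. So the effective dimension is the dimension of the span of the normals to $\Gamma$. It is also the codimension of the linear space of translations that preserve $\Gamma$. Since $\Gamma$ is not a hyperplane, two general tangent spaces span $\C^n$, and therefore:

\medskip\noindent
(A) \emph{A linear combination of independently varying points of $\Gamma$, with at least two nonzero coefficients, fills a dense subset of $\C^n$.}
\medskip

For $r\ge2$ let
\[
Z_r=\{(k_1,\dots,k_r)\in\Gamma^r:\ k_0=k_1+\dots+k_r\in\Gamma\}.
\]
By (A), each irreducible component $R$ of $Z_r$ is a hypersurface in $\Gamma^r$, whichever $r$ of the vectors $k_0,\dots,k_r$ serve as coordinates.

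\medskip\noindent
(B) \emph{Any $r-1$ of the vectors $k_0,\dots,k_r$ map $R$ dominantly to $\Gamma^{r-1}$.}
\medskip

Otherwise $R=\Sigma\times\Gamma$ in suitable coordinates, with a hypersurface $\Sigma\subset\Gamma^{r-1}$. The omitted vector is $\sigma\pm k$, where $k\in\Gamma$ is free and $\sigma$ is a signed sum of the coordinates of a point of $\Sigma$. Then $\sigma\pm\Gamma=\Gamma$ for all these $\sigma$, so their differences are translations preserving $\Gamma$. Moving just one coordinate of $\Sigma$, we see that $\sigma$ fills a set of dimension at least $n-2$. The effective dimension would thus be at most two. This proves (B).

Next, expand in exponentials about $u=0$, as in \cite{R78}:
\begin{equation}
u=\sum_I\ep_I\,C_I\,e^{k_I\cdot X},\qquad k_i\in\Gamma,\quad C_{\{i\}}=1. \label{e6}
\end{equation}
For $|I|\ge2$, equation \eqref{e2} expresses $P(k_I)C_I$ as a polynomial in the $k_i$ and the $C_J$ with $J\subsetneq I$. This defines symmetric rational functions $C_r(k_1,\dots,k_r)=C_{\{1,\dots,r\}}$ on $\Gamma^r$.

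\paragraph{Waves on a soliton.}
Fix a soliton with a non-characteristic $\kappa$, take $x=\kappa\cdot X$, and look for solutions
\[
u=U(z)+\sum_I\ep_I\,e^{k_I\cdot X}f_I(z).
\]
Translation by $j\kappa$, $j\ne0$, does not preserve $\Gamma$. Together with (A), this shows that for very general $k_i\in\Gamma$ we have $P(k_I+j\kappa)\ne0$ for all integers $j$, except when $|I|=1$ and $j=0$.

The equations for the $f_I$ have rational coefficients and regular singular points at $z=0$ and $z=\infty$. All derivatives of $U$ that enter $N$ vanish at these two points. Hence there is a unique solution $(f_I)$ holomorphic at $z=0$ with $f_{\{i\}}(0)=1$. The recursion for its Taylor coefficients divides by $P(k_I+j\kappa)$, $j\ge0$. Likewise there is a unique solution $(g_I)$ holomorphic at $z=\infty$ with $g_{\{i\}}(\infty)=1$, and its recursion divides by $P(k_I-j\kappa)$, $j\ge0$. The constant terms are
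\[
f_I(0)=g_I(\infty)=C_I .
\]
For a single wave we write $f(z;k)$ and $g(z;k)$.

By (M), $f_I(e^x)$ continues meromorphically to the whole $x$-plane, and the continuation remains $2\pi i$-periodic. So $f_I$ is meromorphic on $\C$. Since $\infty$ is a regular singular point, induction on $|I|$ shows that $f_I$ is rational. It is also finite at $\infty$: a leading term $z^j$ with $j>0$ would require $P(k_I+j\kappa)=0$. By the uniqueness of $g_I$ and linearity in each $\ep_i$,
\begin{equation}
f_I(z)=g_I(z)\prod_{i\in I}S(k_i),\qquad S(k)=f(\infty;k). \label{e7}
\end{equation}
We call $S$ the transmission coefficient. It is not identically zero, because $f\ne0$.

The bound in (M) places $f_I$ in a finite-dimensional space of rational functions that does not depend on the $k_i$. An element of this space is determined linearly by finitely many Taylor coefficients at $0$, and also by finitely many at $\infty$. Thus $S$ is a rational function on $\Gamma$, and:

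\medskip\noindent
(C) \emph{At a given point of $\Gamma^r$, the Taylor coefficients of $f_I$ at $z=0$ are all regular if and only if those at $z=\infty$ are all regular.}

\paragraph{Only three waves can interact resonantly.}
We claim that, for $r\ge3$, the function $C_r$ has no pole along any component $R$ of $Z_r$. Suppose that it has, and put $I=\{1,\dots,r-1\}$. By (A) and (B), none of the polynomials
\[
P(k_i+jk_r)\quad(i\in I,\ j\ne0),\qquad P(k_J-jk_r)\quad(J\subset I,\ |J|\ge2,\ j\ge0)
\]
vanishes identically on $R$. For $J=I$ this is seen by writing $k_I-jk_r=k_0-(j+1)k_r$.

Choose a very general point of $R$ at which $k_r=\kappa$ is the wave vector of a soliton; this is possible by (B). None of the listed polynomials vanishes there, and $|C_r|$ tends to infinity there. For this soliton, the $S(k_i)$ and the coefficients of $g_I$ are regular at $(k_1,\dots,k_{r-1})$. By \eqref{e7} and (C), so is the coefficient of $z$ in $f_I$. But that coefficient is $C_r(k_1,\dots,k_{r-1},\kappa)$, because modulo $z^2$ the soliton \eqref{e3} is just one more wave in \eqref{e6}. This contradiction proves the claim.

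Near a smooth point, the non-regular locus of a rational function is empty or has pure codimension one. The claim and the recursion for $C_r$ therefore give, by induction on $r$:

\medskip\noindent
(D) \emph{$C_r$ is regular at $(k_1,\dots,k_r)$ if the $k_i$ are smooth points of $\Gamma$ and $C_2$ is regular at every pair $(k_i,k_j)$, $i\ne j$.}

\paragraph{A zero of the transmission coefficient.}
From now on, fix a soliton with a very general $\kappa$. Then $j\kappa\notin\Gamma$ for all integers $|j|\ge2$, since $j\Gamma=\Gamma$ would make $P$ homogeneous.

Near $z=\infty$, the function $U$ is a polynomial in $\log z$ of degree less than $d$ plus a nonzero series $U_\infty$ in positive powers of $1/z$. The polynomial does not enter $N$, so $U_\infty$ is itself a solution. If it starts with $\gamma z^{-j}$, then $-j\kappa\in\Gamma$. Hence $j=1$ and $\Gamma=-\Gamma$, and $U_\infty$ is determined by $\gamma$.

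Since $-2\kappa\notin\Gamma$, statement (D) allows us to put $k_2=\dots=k_r=-\kappa$ in \eqref{e6}, with a general $k_1=k$. The result depends on $\ep_2,\dots,\ep_r$ only through their sum. As $r$ is arbitrary, replacing this sum by $\gamma$ gives a formal solution in powers of $1/z$. By uniqueness it is $U_\infty+\ep_1e^{k\cdot X}g$, so that
\begin{equation}
g(z;k)=\sum_{j\ge0}\frac{1}{j!}\,C_{j+1}(k,-\kappa,\dots,-\kappa)\Bigl(\frac{\gamma}{z}\Bigr)^j . \label{e8}
\end{equation}

The coefficients of $f(z;k)$ are regular at $k=\kappa$, because $P(\kappa+j\kappa)\ne0$ for $j\ge1$. The function $zU'(z)$ solves the linearized equation, so $f(z;\kappa)=U'(z)$, which tends to zero at infinity. Thus $S$ is regular at $\kappa$, and
\[
S(\kappa)=0 .
\]

Let $k$ be any zero of $S$ near $\kappa$. The coefficients of $g$ cannot all be regular at $k$, since \eqref{e7} would then give $f(z;k)\equiv0$, whereas $f(0;k)=1$. By \eqref{e8} and (D), $C_2$ is not regular at $(k,-\kappa)$. This has two consequences. First, every component $\Delta\ni\kappa$ of the zero set of $S$ satisfies
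\begin{equation}
\Delta-\kappa\subset\Gamma . \label{e9}
\end{equation}
Second, the point $(\kappa,-\kappa)$ lies on a component $R$ of $Z_2$ along which $C_2$ has a pole.

\paragraph{Translation structure.}
On this component,
\begin{equation}
S(k_1)\,S(k_2)=S(k_1+k_2). \label{e10}
\end{equation}
Indeed, $h=f_{\{1,2\}}/C_2$ has $h(0)=1$ and, by \eqref{e7}, $h(\infty)=S(k_1)S(k_2)$. At a very general point of $R$, each of $k_0,k_1,k_2$ is very general in $\Gamma$ by (B). The right-hand side of the equation for $h$ carries the factor $1/C_2$, which vanishes there. So the Taylor coefficients of $h$ at $z=0$ are regular at this point and equal those of $f(z;k_0)$. Evaluation at $z=\infty$ gives \eqref{e10}.

Let $E$ be a component through $(\kappa,-\kappa)$ of the zero set of $S(k_1)$ on $R$. Its dimension is $2n-4$. On $E$, the vector $k_1$ stays in one of the components $\Delta$ above, and $\dim\Delta=n-2$. By \eqref{e10}, $S$ cannot be regular and nonzero at both $k_2$ and $k_0$ at a general point of $E$. So one of these two vectors stays in an irreducible subvariety $\Delta'$ of dimension at most $n-2$. This vector and $k_1$ embed $E$ in $\Delta\times\Delta'$. Comparing dimensions, we find that $\dim\Delta'=n-2$ and that the image is dense. If the vector is $k_0$, we replace $\Delta'$ by $-\Delta'$ and use $\Gamma=-\Gamma$. In both cases
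\begin{equation}
\Delta+\Delta'\subset\Gamma . \label{e11}
\end{equation}

This sum is dense in $\Gamma$. Otherwise it has dimension $n-2$, so the general tangent spaces of $\Delta$ and $\Delta'$ all coincide, and $\Delta=\kappa+H$ with a linear subspace $H$. By \eqref{e9}, $H\subset\Gamma$. There are only finitely many such $H$, because each is a component of the intersection of $\Gamma$ with the zero set of the top-degree part of $P$. For each of them, the inclusion $\kappa+H\subset\Gamma$ for a general $\kappa$ would make the effective dimension at most two.

\paragraph{Dimension.}
Let $\Pi_q$ and $\Pi'_{q'}$ be the two-dimensional conormal spaces of $\Delta$ and $\Delta'$ at general points $q$ and $q'$. The normal $\nu(q+q')$ to $\Gamma$ spans $\Pi_q\cap\Pi'_{q'}$. Suppose that the normals span a space $W$ with $\dim W\ge4$. The direction of $\nu(q+q')$ then varies with each of $q$ and $q'$, since otherwise all normals would lie in one conormal plane.

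Fix three general points $q_i\in\Delta$, with conormal planes $\Pi_i$. For a general $q'$, any two of the vectors $\nu(q_i+q')$ span $\Pi'_{q'}$. Hence $\Pi_i+\Pi_j$ contains all normals for $i\ne j$, and so $W=\Pi_i\oplus\Pi_j$. We can therefore choose bases $e_1,e_2$ of $\Pi_1$ and $e_3,e_4$ of $\Pi_2$ such that $e_1+e_3$ and $e_2+e_4$ span $\Pi_3$. The plane $\Pi'_{q'}$ meets all three planes, so it is spanned by $e_1+\lambda e_2$ and $e_3+\lambda e_4$, where $\lambda(q')$ is not constant. With $s_i=e_i\cdot q'$, this means that
\[
ds_1+\lambda\,ds_2=0,\qquad ds_3+\lambda\,ds_4=0\qquad\text{on }\Delta'.
\]
Exterior differentiation gives $d\lambda\wedge ds_2=d\lambda\wedge ds_4=0$, so all four $ds_i$ are proportional to $d\lambda$ on $\Delta'$. But four independent linear forms have rank at least two on a subspace of codimension two. Thus $\dim W=3$.

Finally, project along the translations preserving $\Gamma$. The image of $\Gamma$ is a surface in $\C^3$ with no translational symmetry. The images of $\Delta$ and $\Delta'$ have dimension at least one, so by \eqref{e11} neither is dense in this surface. They are therefore curves, and we have proved the following.

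\begin{theorem} \label{t1}
Let \eqref{e2} be a soliton equation, of any order and in any number of variables. If it passes the Painlev\'{e} test at the singular points of its non-characteristic solitons, then $P$ is a polynomial in at most three linear forms. If three are needed, the dispersion relation in these variables is a translation surface $k=\alpha(\lambda)+\beta(\mu)$, generated by two algebraic curves.
\end{theorem}

Let us apply this to \eqref{e1}. The polynomial is irreducible, because it is linear in $\omega$ and is not divisible by $\xi$. By Theorem~\ref{t1}, the branch of simple zeros of $\tau$ can be compatible only if $v\cdot\nabla P\equiv0$ for some $v\ne0$. This means that $v_\xi=v_\omega=0$ and
\[
av_\eta+bv_\zeta=0,\qquad (a-10)v_\eta-bv_\zeta=0,\qquad bv_\eta+(a+10)v_\zeta=0 .
\]
The first two equations give $(a-5)v_\eta=0$. If $v_\eta=0$, then $(a,b)=(-10,0)$. Otherwise $a=5$ and $b^2=75$. These are exactly the cases found in \cite{S21}, obtained here without computing any compatibility condition.

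\section{Extra equations} \label{s3}

For scale-invariant equations, the leading term of the singular expansion is an exact solution and can replace the soliton. Give $\partial_x$ the weight $1$, the derivatives $\partial_{y_i}$ weights at least $1$, and $u$ an integer weight $p\ge0$. We say that \eqref{e2} is \emph{of KdV type} if:
\begin{itemize}
\item $P=\xi^m+\dotsb$ is weighted homogeneous of weight $m$, and $N$ is weighted homogeneous of weight $m+p$;
\item every variable $\partial^\alpha u$ occurring in $N$ has weight at least $2$.
\end{itemize}
The polynomial $P$ is still irreducible, but it may now be homogeneous. Let $U=cx^{-p}$ for $p>0$, or $U=c\log x$ for $p=0$, be a solution with $c\ne0$, and suppose that the equation passes the test at $x=0$.

Call $\Gamma$ a \emph{scroll} if its general point lies on an affine subspace of dimension $n-2$ contained in $\Gamma$. We assume that $\Gamma$ is not a scroll and that the effective dimension is at least four, and derive a contradiction.

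Let $\rho$ be the general rank of the Gauss map of $\Gamma$, that is, of its second fundamental form. The general fibres of the Gauss map are open pieces of affine subspaces of dimension $n-1-\rho$ \cite{GH79}, so $\rho\ge2$. Statement (B) used only the geometry of $\Gamma$ and remains valid. On a component $R$ of $Z_2$, each pair $(k_i,k_j)$ thus fills a hypersurface of $\Gamma^2$ that dominates both factors. Parallelism of two normals is a condition of codimension $\rho$ where the Gauss map has its general rank. Hence the normals $\nu_0,\nu_1,\nu_2$ at a general point of $R$ are pairwise non-parallel.

\paragraph{The three-wave interaction is nontrivial.}
The linearization at $U$ is
\[
L=P(\partial)+x^{-2}B(\partial)+\sum_{j=3}^m x^{-j}B_j(\partial),
\]
where $B$ and $B_j$ have weights $m-2$ and $m-j$. Only the quadratic part of $N$ contributes to $B$.

We have $B\ne0$. Otherwise the indicial polynomial of $L(0)$ would differ from $s(s-1)\dotsm(s-m+1)$ only in degrees below $m-2$. Its roots $s_i$ would then have the same sum and the same value of $\sum(s_i-s_j)^2$ as $0,1,\dots,m-1$. Being distinct integers, they would be exactly these numbers. But $-p-1$ is a root.

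Consequently, the symbol $V(k_1,k_2)$ of the quadratic part of $N$ is not zero. We normalize it as the coefficient of $\ep_1\ep_2e^{(k_1+k_2)\cdot X}$ in $N[\ep_1e^{k_1\cdot X}+\ep_2e^{k_2\cdot X}]$. It has weight $m-p$, and degree at most $m-2$ in each of $\xi_1$ and $\xi_2$.

The polynomials $P(k_1)$, $P(k_2)$, $P(k_1+k_2)$ define the complete intersection $Z_2$. Their differentials are independent at the general point of each component, since the normals are not parallel. By the unmixedness theorem they generate a radical ideal. If $V$ vanished on $Z_2$, we would therefore have
\[
V=c_0P(k_1+k_2)+c_1P(k_1)+c_2P(k_2)
\]
with polynomials $c_i$ of weight $-p\le0$, that is, with constants. The coefficients of $\xi_1^{m-1}\xi_2$, $\xi_1^m$ and $\xi_2^m$ would give $c_0=c_1=c_2=0$. So $V\not\equiv0$ on some component $R$ of $Z_2$, which we now fix.

\paragraph{An additive invariant.}
We use Halphen's theorem \cite{Ince,GUW00}: if a monic linear ordinary differential equation has rational coefficients bounded at infinity, and all its solutions are meromorphic on $\C$, then it has a basis of solutions $e^{\lambda x}Q(x)$ with rational $Q$.

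By (M), the theorem applies to $L(\eta)$. For a general $\eta$, the roots of $P(\cdot,\eta)$ are simple. If $Q\sim x^j$ at infinity, the first two orders of the equation give $P(\lambda,\eta)=0$ and $j=0$. So each root carries exactly one such solution, up to a factor. The next order shows that, for a general $k\in\Gamma$, this solution is
\[
w=e^{\xi x}\Bigl(1+\frac{\delta(k)}{x}+O(x^{-2})\Bigr),\qquad \delta=\frac{B}{P_\xi}.
\]
Since $\deg_\xi B<m$, the function $\delta$ is not identically zero on $\Gamma$. Its weight is $-1$.

At a general point of $R$, equation \eqref{e5} for $I=\{1,2\}$ reads
\[
L(\eta_0)\,w=G,\qquad G=-Ve^{\xi_0x}\Bigl(1+\frac{\delta(k_1)+\delta(k_2)}{x}+O(x^{-2})\Bigr),
\]
where $e^{-\xi_0x}G$ is rational. By (M), Halphen's theorem also applies to the operator $(\partial_x-G'/G)L(\eta_0)$. It provides a solution $w=e^{\xi_0x}Q(x)$ of $L(\eta_0)w=G$ with rational $Q$. Since $P(k_0)=0\ne P_\xi(k_0)$, we must have $Q=\alpha x+O(1)$ with $\alpha\ne0$, and then
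\[
L(\eta_0)\,w=\alpha e^{\xi_0x}\Bigl(P_\xi(k_0)+\frac{B(k_0)}{x}+O(x^{-2})\Bigr).
\]
Comparison with $G$ gives
\begin{equation}
\delta(k_1)+\delta(k_2)=\delta(k_1+k_2)\qquad\text{on }R. \label{e12}
\end{equation}
Having negative weight, $\delta$ is unbounded near $k=0$ and is not an affine function. The dispersion law is thus degenerate in the sense of \cite{ZS80}.

\paragraph{Geometry of the invariant.}
The last step is an algebraic version of a familiar argument, in which an extra invariant displaces the world lines of colliding particles \cite{SW78}. We begin with an observation.

\medskip\noindent
(E) \emph{A rational function on $R$ that is locally constant on the fibres of each of the three projections $k_0,k_1,k_2$ is constant.}
\medskip

Otherwise a small piece of a general level set, of dimension $2n-4$, projects into three submanifolds $\Lambda_j\subset\Gamma$ of dimension $n-2$. It is then open in $\Lambda_1\times\Lambda_2$, so locally $\Lambda_1+\Lambda_2\subset\Lambda_0$. All tangent spaces of $\Lambda_1$ and $\Lambda_2$ must coincide. So $\Lambda_1$ is affine and $\Gamma$ is a scroll, contrary to our assumption.

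For a general $k\in\Gamma$, the set
\[
\ell(k)=\{A\in\C^n:\ A\cdot dk=d\delta\ \text{on}\ T_k\Gamma\}
\]
is a line with direction $\nu(k)$. By \eqref{e12}, the form $d\delta(v_1)+d\delta(v_2)-d\delta(v_0)$, where $v_j\in T_{k_j}\Gamma$, vanishes on the kernel of the surjection $(v_0,v_1,v_2)\mapsto v_1+v_2-v_0$. It therefore equals $A\cdot(v_1+v_2-v_0)$ for a unique $A$. In other words, the three lines $\ell(k_j)$ meet at a point $A$, which is a rational function on $R$. It is not constant, because $\delta$ is not affine. Let $Y$ be the closure of its image.

At a general point of $R$ put $K_j=\ker dk_j\subset TR$. Then $\dim K_j=n-2$ and $dA(K_j)\subset\C\nu_j$. By (E), $dA(K_j)\ne0$ for some $j$, so $Y$ contains the general line $\ell(k)$. The directions of these lines are points at infinity of $Y$, whence $\dim Y\ge\rho+1\ge3$. On the other hand, $K_i\oplus K_j$ has codimension one in $TR$ for $i\ne j$, so
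\[
\dim Y\le1+\dim dA(K_i)+\dim dA(K_j)\le3 .
\]
It follows that $\dim Y=3$, $\rho=2$, and $dA(K_j)\ne0$ for every $j$. In particular, each map $(k_j,A)$ sends $R$ dominantly to the $n$-dimensional variety $M=\{(k,A):A\in\ell(k)\}$.

On $M$ we have $A\cdot dk=d\delta$, and hence $\sum_i dA^i\wedge dk^i=0$ in coordinates. So vectors tangent to a general fibre of $M\to Y$ lie in the annihilator $H_A$ of $T_AY$. The fibre and $H_A$ both have dimension $n-3$. Therefore $k+H_A\subset\Gamma$ for a general $(k,A)\in M$.

Suppose that $H_A$ varies as $A$ moves along a general line $\ell(k)$. These spaces then sweep out an irreducible cone of dimension $n-2$ in $T_k\Gamma$, on which the second fundamental form vanishes. That form has rank two, so its zero set consists of two hyperplanes of $T_k\Gamma$. The cone is dense in one of them, and $\Gamma$ is a scroll, which is excluded.

Hence $H_A$ is constant along $\ell(k)$. As a function on $R$ it is locally constant on the fibres of all three projections, so it is constant by (E). Then $Y$ is a three-dimensional affine space. It contains the lines $\ell(k)$, so the normals to $\Gamma$ span at most three dimensions. This contradiction proves our second result.

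\begin{theorem} \label{t2}
Let \eqref{e2} be of KdV type, and let it pass the Painlev\'{e} test at the singular point of one solution $cx^{-p}$ ($c\log x$ if $p=0$), $c\ne0$. Then $P$ is a polynomial in at most three linear forms, or $\Gamma$ is a scroll. In both cases, when $\Gamma$ is written locally as the graph of a dispersion law, the Hessian of this law has rank at most two.
\end{theorem}

The last statement holds because the Hessian represents the second fundamental form. In the first case the normal directions lie in a projective plane. In the second case the form vanishes on a hyperplane of the tangent space.

The hypersurface of \eqref{e1} is never a scroll. The term $\xi^6$ forces $\xi$ to be constant on any plane contained in it. For $\xi\ne0$ the section $\xi=\mathrm{const}$ is the graph of a function $\omega(\eta,\zeta)$ of degree exactly two, which contains no plane. Therefore, outside the three cases of \cite{S21}, \emph{no nonlinearity of KdV type} added to the linear part \eqref{e1} gives an equation that passes the test in the sense of Theorem~\ref{t2}. The same reasoning applies to
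\[
\xi^8+\alpha\xi^3\eta+\beta\zeta^2+\gamma\xi\omega,\qquad\alpha\beta\gamma\ne0,
\]
the linear part of the $E_6^{(1)}$ equation tested in \cite{S16}. The same conclusion holds for the Zakharov--Kuznetsov law $\omega=\xi^3+\xi(\eta^2+\zeta^2)$, whose Hessian determinant $8\xi(3\xi^2-\eta^2-\zeta^2)$ is not zero.

\section{Discussion} \label{s4}

The link between the Painlev\'{e} test and the loss of one dimension, found in \cite{S21} for a two-parameter family, holds for all soliton equations \eqref{e2}. The absence of logarithms makes a soliton reflectionless. Its transmission coefficient is then multiplicative on resonant triples, and the zeros of this coefficient give the dispersion relation a translation structure, for which three dimensions are the maximum.

Both theorems give necessary conditions, and both concern the dispersion relation. For a Hirota equation, $P$ determines the whole equation, so Theorem~\ref{t1} reduces the equation itself to three variables. For a general $N$, we have not proved that the remaining variables disappear from the nonlinear terms.

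The decay condition in the definition of a soliton and the weight condition in Section~\ref{s3} cannot simply be dropped. The equation $e^{-u}P(\partial)e^u=0$, with $P(0)=0$, has the form \eqref{e2} and passes the test in every dimension, because it is linear in $e^u$. For this equation $d=1$, the function $z\partial_z\log(1+z)$ does not vanish at infinity, and $u_x$ has weight one.

Systems, quasilinear equations and reducible polynomials $P$ are not covered. An extension to systems will have to allow scrolls, since the light cone of the self-dual Yang--Mills equations is one. We do not know whether a scroll of effective dimension greater than three can occur under the hypotheses of Theorem~\ref{t2}.

\end{document}
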